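\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\pf}{\noindent {\bf Proof.} }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Decomposing Graphs into Three Subgraphs with\\ Vertex-Coloring 2-Edge-Weightings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A {\it $2$-edge-weighting} of a graph gives each edge the weight $1$ or $2$. It is \emph{vertex-coloring} if adjacent vertices receive different sums of incident weights.

Can every connected graph other than $K_2$ and $K_3$ be decomposed into two subgraphs that have such weightings? The Standard $(2,2)$-Conjecture asserts that it can. We prove that three subgraphs always suffice, where earlier results give $18$. We also prove the conjecture for all $4$-colorable graphs, and hence for planar graphs, and we show that every graph has a decomposition into two such subgraphs once a matching is removed. The Weak $(2,2)$-Conjecture follows from the same method.
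\\[2mm] \textbf{Keywords}: edge-weighting; vertex-coloring; graph decomposition; $(2,2)$-Conjecture.\\[2mm]
{\bf AMS subject classification (2020)}: 05C15, 05C70.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Let $G=(V,E)$ be a graph. We identify a set $F\subseteq E$ with the spanning subgraph $(V,F)$. For $X\subseteq V$, we write $d_F(X)$ for the number of edges of $F$ with exactly one end in $X$. A \emph{decomposition} of $G$ is a partition of $E$, in which empty parts are allowed. A $2$-connected graph has at least three vertices.

A \emph{$k$-edge-weighting} of $G$ is a map $w:E\to\{1,\dots,k\}$. The \emph{color} $c(v)$ of a vertex $v$ is the total weight of the edges at $v$, and $w$ is \emph{vertex-coloring} if $c(u)\ne c(v)$ whenever $uv\in E$. We call a graph \emph{good} if it has a vertex-coloring $2$-edge-weighting, and \emph{bad} otherwise. Thus $K_1$ is good, $K_2$ and $K_3$ are bad, and a graph is good exactly when all its components are.

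Karo\'nski, {\L}uczak and Thomason \cite{KLT} conjectured that three weights suffice for every graph without a $K_2$ component, and Keusch \cite{K3} proved this 1-2-3-Conjecture. With two weights, the existence problem is NP-complete \cite{DW}. Lu, Yu and Zhang \cite{LYZ} proved that $3$-connected bipartite graphs are good, and Thomassen, Wu and Zhang \cite{TWZ} then determined all bad bipartite graphs.

Baudon \textit{et al.} \cite{B8} asked how many good subgraphs are needed to decompose a graph, and made the following two conjectures (see also \cite{P2}).

\begin{conjecture}{\rm (Standard $(2,2)$-Conjecture)}\label{standard}
Every connected graph other than $K_2$ and $K_3$ can be decomposed into two good subgraphs.
\end{conjecture}

\begin{conjecture}{\rm (Weak $(2,2)$-Conjecture)}\label{weak}
Every connected graph $G\neq K_2$ can be decomposed into two subgraphs having $2$-edge-weightings whose colors $c_1,c_2$ satisfy $(c_1(u),c_2(u))\ne(c_1(v),c_2(v))$ for all $uv\in E(G)$.
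\end{conjecture}

They verified Conjecture \ref{standard} for several classes, including bipartite graphs and subcubic graphs. Przyby{\l}o \cite{P2} proved it for graphs of minimum degree at least $10^6$. For arbitrary graphs, the best bound known to us comes from \emph{locally irregular} graphs, in which adjacent vertices have distinct degrees. Such graphs are good. Bensmail, Merker and Thomassen \cite{BMT} decomposed every connected graph, apart from some subcubic exceptions, into $328$ of them. Lu\v{z}ar, Przyby{\l}o and Sot\'ak \cite{LPS} lowered this number to $220$, and Lintzmayer \textit{et al.} \cite{LMSS} recently lowered it to $18$. Conjecture \ref{weak} has been proved for graphs of large minimum degree \cite{P1} and for $4$-colorable graphs \cite{Ben}, among others.

We show that \emph{three} good subgraphs suffice for every connected graph other than $K_2$ and $K_3$ (Theorem \ref{main}). This is one more than Conjecture \ref{standard} predicts, so we do not settle that conjecture in full.

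Our starting point is the method of \cite{LYZ}. There, a set of edges is put aside to handle the conflicts that parity cannot resolve. This set is chosen so that the remaining graph is connected, and the remaining graph is then weighted so that the colors have prescribed parities. In \cite{LYZ} all these conflicts lie at one vertex. We put aside one edge for each of arbitrarily many conflicts.

In Section 2, we use this to decompose every graph into a good graph and a bipartite graph, and to prove Conjecture \ref{weak}. In Section 3, we prove Conjecture \ref{standard} for $4$-colorable graphs and deduce the main theorem.

\section{Weightings with prescribed parities}

If the colors have prescribed parities, only edges whose ends have equal parity need attention. Switching an edge between weight $2$ and being absent does not disturb the parities. We shall use the following two known results.

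\begin{lemma}{\rm (Karo\'nski, {\L}uczak and Thomason \cite{KLT}; Lu, Yu and Zhang \cite{LYZ})}\label{parity}
Let $G$ be a connected graph and let $p:V(G)\to\{0,1\}$ have even sum. Then $G$ has a $2$-edge-weighting with $c(v)\equiv p(v)\pmod 2$ for every vertex $v$.
\end{lemma}

Indeed, join the vertices of $p^{-1}(1)$ in pairs by paths. Give weight $1$ to the edges lying on an odd number of these paths, and weight $2$ to the others.

\begin{lemma}{\rm (Combinatorial Nullstellensatz, Alon \cite{Alon})}\label{CN}
Let $Q(t_1,\dots,t_m)$ be a real polynomial of degree at most $m$ in which $t_1\cdots t_m$ has a nonzero coefficient. Then $Q$ is nonzero at some point of $\{0,2\}^m$.
\end{lemma}

The edges to be put aside are found by linear algebra. Let $U$ be a finite-dimensional real vector space. For a polynomial $f$ on $U$ and $h\in U$, let $\deg_h f$ be the degree in $t$ of $f(x+th)$, regarded as a polynomial in $x$ and $t$, with $\deg_h0=-\infty$. Then
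\[
\deg_h(fg)=\deg_hf+\deg_hg,\qquad \deg_h(f+g)\le\max\{\deg_hf,\deg_hg\}.
\]
For each $k$, the set $\{h\mid \deg_hf\le k\}$ is defined by polynomial equations, and so it is closed.

Let $(\ell_e)_{e\in H}$ be a finite family of linear forms on $U$. For $S\subseteq H$, put $\ell_S=\prod_{e\in S}\ell_e$, and let $\langle S\rangle$ be the linear span of the forms $\ell_e$ with $e\in S$. For $h\in U$, put $H(h)=\{e\in H\mid \ell_e(h)=0\}$. A family $\mathcal J$ of subsets of $H$ is \emph{admissible} if $H\in\mathcal J$, and if $S\in\mathcal J$ and $\langle S\rangle\subseteq\langle S'\rangle$ together imply $S'\in\mathcal J$. Put $\eta(S)=0$ for $S\in\mathcal J$, and $\eta(S)=1$ otherwise.

The next lemma is a case of Lenz's theorem on zonotopal power ideals \cite{Lenz}, which builds on \cite{AP,HRX,PS}. We include the deletion-contraction proof in the form we need.

\begin{lemma}\label{span}
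Let $\mathcal J$ be admissible, and let $f$ be a polynomial on $U$ such that
\begin{equation}\label{bound}
\deg_hf\le |H\setminus H(h)|-\eta(H(h))\qquad\mbox{for all }h\in U.
\end{equation}
Then $f$ is a linear combination of products $\ell_F$ with $F\subseteq H$ and $H\setminus F\in\mathcal J$.
\end{lemma}

\pf Every such product satisfies (\ref{bound}). Indeed, $\deg_h\ell_F\le|F\setminus H(h)|\le|H\setminus H(h)|$, and equality in the second step gives $H\setminus F\subseteq H(h)$, so that $\eta(H(h))=0$.

We use induction on $|H|$. If all the forms are zero, then (\ref{bound}) shows that $f$ is constant, and $F=\emptyset$ will do. Otherwise, choose $e$ with $\ell_e\ne0$, and put $H'=H\setminus\{e\}$ and $U'=\ker\ell_e$.

The family $\{S\subseteq H'\mid S\cup\{e\}\in\mathcal J\}$ is admissible for the forms of $H'$ restricted to $U'$, and the restriction of $f$ satisfies (\ref{bound}) for this family. By induction, $f$ agrees on $U'$ with a linear combination of products $\ell_F$ with $H\setminus F\in\mathcal J$. Subtracting this combination preserves (\ref{bound}), so we may assume that $f=\ell_eg$. We show that
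\begin{equation}\label{bound2}
\deg_hg\le |H'\setminus H'(h)|-\eta(H'(h))\qquad\mbox{for all }h\in U.
\end{equation}

{\it Case 1.} $\ell_e(h)\ne0$.

Here $\deg_hg=\deg_hf-1$ and $H'(h)=H(h)$, so (\ref{bound2}) follows from (\ref{bound}).

{\it Case 2.} $\ell_e(h)=0$.

If $\ell_e\in\langle H'(h)\rangle$, then $\eta(H'(h))=\eta(H(h))$ and $\deg_hg=\deg_hf$, and again (\ref{bound}) applies. Otherwise, choose $h'\in U$ at which all forms of $H'(h)$ vanish but $\ell_e$ does not. For small $\varepsilon\neq0$, the vector $h+\varepsilon h'$ falls under Case 1, and $H'(h+\varepsilon h')=H'(h)$. Letting $\varepsilon\to0$ and using closedness, we get (\ref{bound2}).

If $H'\notin\mathcal J$, then (\ref{bound2}) with $h=0$ gives $g=0$. If $H'\in\mathcal J$, then the members of $\mathcal J$ contained in $H'$ form an admissible family for $H'$. By induction, $g$ is a linear combination of products $\ell_F$ with $F\subseteq H'$ and $H'\setminus F\in\mathcal J$. Multiplying by $\ell_e$ finishes the proof. \qed

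\begin{theorem}\label{aside}
Let $G=(V,E)$ be a connected graph, let $p:V\to\{0,1\}$ have even sum, and let $K=\{uv\in E\mid p(u)=p(v)\}$. Suppose that $H\subseteq E\setminus K$ satisfies
\[
d_K(X)\le d_H(X)\qquad\mbox{for all }X\subseteq V.
\]
Then there is a set $F_0\subseteq H$ such that $G-F_0$ is connected and has a $2$-edge-weighting with $c(u)\ne c(v)$ for every $uv\in E$. In particular, $G-F_0$ is good.
\end{theorem}

\pf For each edge $e=uv$, let $\ell_e=x_u-x_v$, a linear form on $\mathbb R^V$. For $e\in H$ we name the ends so that $p(u)=0$ and $p(v)=1$, and for other edges the order is arbitrary. Put
\[
P=\prod_{e\in K}\ell_e,\qquad \mathcal J=\{S\subseteq H\mid (E\setminus H)\cup S\mbox{ is connected}\}.
\]
If $\langle S\rangle\subseteq\langle S'\rangle$, then the ends of each edge of $S$ are joined by a path in $S'$. Hence $\mathcal J$ is admissible.

{\it Claim.} {\it $P$ satisfies {\rm (\ref{bound})}.}

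Fix $h\in\mathbb R^V$, and let $Y_1,\dots,Y_r$ be the vertex sets of the components of $(E\setminus H)\cup H(h)$. Split each $Y_j$ according to the values of $h$, and let $X_1,\dots,X_s$ be the resulting partition of $V$. An edge $uv$ of $K\cup H$ joins two different parts $X_i$ if and only if $h_u\ne h_v$. Writing $\rho(X)=d_H(X)-d_K(X)\ge0$, we therefore have
\[
|H\setminus H(h)|-\deg_hP=\frac12\sum_{i=1}^s\rho(X_i).
\]
The left side is an integer. So (\ref{bound}) can fail only if $r\ge2$ and $\rho(X_i)=0$ for all $i$. Suppose that this happens. For $i\ne j$, let $\rho_{ij}$ be the number of edges of $H$ between $X_i$ and $X_j$ minus the number of edges of $K$ between them. Then
\[
0\le\rho(X_i\cup X_j)=-2\rho_{ij}\qquad\mbox{and}\qquad\sum_{j\ne i}\rho_{ij}=\rho(X_i)=0.
\]
Thus every $\rho_{ij}$ is zero, and so $\rho(Y_1)=0$. But $G$ is connected, so some edges leave $Y_1$, and all of them belong to $H$. This contradiction proves the claim.

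By Lemma \ref{span}, $P$ is a linear combination of products $\ell_F$ such that $F\subseteq H$ and $G-F$ is connected. Since $P$ is homogeneous, we may keep only the terms with $|F|=|K|$. Let $f(\partial)$ denote the operator obtained from a polynomial $f$ by replacing each $x_v$ with $\partial/\partial x_v$. If $P=\sum_\alpha a_\alpha x^\alpha$, then
\[
P(\partial)P=\sum_\alpha a_\alpha^2\prod_{v\in V}\alpha_v!>0.
\]
Consequently there is a set $F\subseteq H$ such that $|F|=|K|$, the graph $G-F$ is connected, and the constant $\ell_F(\partial)P$ is nonzero.

By Lemma \ref{parity}, $G-F$ has a $2$-edge-weighting whose colors $c_0(v)$ are congruent to $p(v)$ modulo $2$. Give each $e\in F$ a variable weight $t_e$, and put
\[
c(v)=c_0(v)+\sum_{e\in F,\ v\in e}t_e,\qquad y_v=(-1)^{p(v)}c(v),\qquad Q(t)=P(y).
\]
The ends of each edge of $K$ have the same value of $p$, so $Q=\pm\prod_{uv\in K}(c(u)-c(v))$. Its degree is at most $|F|$. For $e=uv\in F$, the variable $t_e$ occurs only in $y_u$ and $y_v$, with coefficients $1$ and $-1$ respectively. By the chain rule, the coefficient of $\prod_{e\in F}t_e$ in $Q$ is $\ell_F(\partial)P\ne0$.

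Lemma \ref{CN} gives values $t_e\in\{0,2\}$ with $Q(t)\ne0$. Then $c(u)\ne c(v)$ for $uv\in K$. For $uv\in E\setminus K$, the colors $c(u)$ and $c(v)$ have different parities. So $F_0=\{e\in F\mid t_e=0\}$ is as required. \qed

\textbf{Remark:} The inequality $d_K(X)\le d_H(X)$ holds when $H$ is a maximum cut and $K$ is its complement. Keusch \cite{K4} combined this fact with parity and a flow argument to construct vertex-coloring $4$-edge-weightings. Lemma \ref{CN} was brought to edge-weighting problems by Bartnicki, Grytczuk and Niwczyk \cite{BGN}, and inner products of polynomials were used to find nonzero coefficients by Cao \cite{Cao} and Zhu \cite{Zhu}.
\medskip

Our first application uses a maximum cut.

\begin{theorem}\label{weakthm}
Conjecture \ref{weak} is true.
\end{theorem}

\pf We may assume that $G$ has at least three vertices. If its order is odd, put $G'=G$. Otherwise put $G'=G-z$, where $z$ is a leaf of a spanning tree. Then $G'$ is connected and has odd order at least three. Let $H$ be a maximum cut of $G'$, and let $p$ be the indicator function of its side of even size. Moving the vertices of a set $X$ to their opposite sides does not enlarge the cut, so Theorem \ref{aside} applies to $G'$.

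Take the resulting weighted graph $G'-F_0$ as the first subgraph, and put all other edges of $G$ into the second with weight $1$. The colors $c_1$ distinguish the ends of every edge of $G'$. They are positive on $V(G')$ because $G'-F_0$ is connected, while $c_1(z)=0$ if $z$ was deleted. Hence they distinguish the ends of every edge of $G$. \qed

For Conjecture \ref{standard} we need control of the edges left over, and deleting a vertex could create odd cycles among them. We avoid the deletion by using four vertex classes, which can be grouped into two parity classes in three ways.

\begin{theorem}\label{goodbip}
Every graph can be decomposed into a good subgraph and a bipartite subgraph.
\end{theorem}

\pf We may assume that $G=(V,E)$ is connected. For a map $\varphi=(p,q):V\to\mathbb Z_2^2$, put
\[
E_{ij}=\{uv\in E\mid \varphi(u)+\varphi(v)=(i,j)\}.
\]
Call $\varphi$ \emph{optimal} if $|E_{00}|$ is minimum. Adding $(1,1)$ to $\varphi$ on a set $X$ interchanges the classes $E_{00}$ and $E_{11}$ among the edges leaving $X$. So an optimal map satisfies
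\begin{equation}\label{cut}
d_{E_{00}}(X)\le d_{E_{11}}(X)\qquad\mbox{for all }X\subseteq V.
\end{equation}

Call a vertex set \emph{obstructed} if it contains an odd number of vertices with $p=0$ and an odd number with $p=1$. There is an optimal map for which $V$ is not obstructed. To see this, compose any optimal map $\varphi$ with an automorphism of $\mathbb Z_2^2$ that sends $\sum_v\varphi(v)$ into $\{(0,0),(0,1)\}$. Among the optimal maps for which $V$ is not obstructed, choose one such that $G-E_{01}$ has the fewest components.

Suppose that the vertex set $X$ of a component of $G-E_{01}$ is obstructed. Then $X\ne V$, so some edges leave $X$, and they all lie in $E_{01}$. Add $(1,0)$ to $\varphi$ on $X$. The edges leaving $X$ pass to $E_{11}$, and all other edges keep their classes. The new map is optimal. Since $|X|$ is even, $V$ is still not obstructed. But $G-E_{01}$ now has fewer components, a contradiction.

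Hence, on each component $D$ of $G-E_{01}$, one of the functions $p$ and $1-p$ has even sum. The edges of $D$ whose ends have the same value are those in $E_{00}$. By (\ref{cut}), Theorem \ref{aside} applies to $D$ with $H=E_{11}\cap E(D)$. Applying it to every component, we obtain $F_0\subseteq E_{11}$ such that $G-(E_{01}\cup F_0)$ is good. The remaining subgraph $E_{01}\cup F_0$ is properly $2$-colored by $q$. \qed

\section{4-colorable graphs and three subgraphs}

The bipartite part in Theorem \ref{goodbip} may have bad components. Their structure is known; a recent proof of a more general result is given in \cite{MS}.

\begin{lemma}{\rm (Thomassen, Wu and Zhang \cite{TWZ})}\label{twz}
A connected bipartite graph is bad if and only if it is $K_2$ or arises as follows. Take cycles of lengths congruent to $2$ modulo $4$, with edges colored alternately red and green. Start with one cycle, and attach the others one at a time by identifying a green edge of the new cycle with a green edge already present.
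\end{lemma}

Each attachment adds a path of length $1$ modulo $4$ between the ends of an existing edge. By induction we obtain the only consequence of Lemma \ref{twz} that we use:
\begin{quote}
$(*)$ \ A bad connected bipartite graph other than $K_2$ is $2$-connected, and each of its cycles has length $2$ modulo $4$.
\end{quote}
In particular, a connected bipartite graph is good if it has a cut-vertex, and therefore if it has a cut-edge and at least three vertices.

The next two lemmas allow us to move edges between two bipartite graphs.

\begin{lemma}\label{break}
Let $D$ be a $2$-connected graph in which every cycle has length $2$ modulo $4$. Then every vertex $u$ is incident with an edge $e$ such that $D-e$ is good.
\end{lemma}

\pf Suppose that two neighbors of $u$ lie on a cycle of $D-u$ and divide it into paths of lengths $a$ and $b$. Then $a+2\equiv b+2\equiv a+b\equiv2\pmod4$, which is impossible. Neighbors of $u$ are also nonadjacent, since $D$ is bipartite. So every block of the connected graph $D-u$ contains at most one neighbor of $u$, and $D-u$ has at least two blocks.

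Let $L$ be an end-block of $D-u$, with cut-vertex $z$. Since $D$ is $2$-connected, $u$ has a neighbor $x$ in $L-z$, and this neighbor is unique. Then $z$ is a cut-vertex of the connected graph $D-ux$, which is therefore good. \qed

\begin{lemma}\label{remove}
Let $D$ be a good connected bipartite graph, and let $u,v$ be distinct nonadjacent vertices of $D$. Then either $D$ is a path $uxv$, or $D-e$ is good for some edge $e$ incident with $u$ or $v$.
\end{lemma}

\pf Suppose that $D-e$ is bad for every edge $e$ incident with $u$ or $v$.

{\it Case 1.} Some edge $e$ at $u$ or $v$, say at $u$, is not a cut-edge.

By $(*)$, $D-e$ is $2$-connected. Hence $D$ is $2$-connected and $u$ has degree at least three. Every cycle of $D$ thus misses some edge $e'$ at $u$. As $D-e'$ is connected and bad, the cycle has length $2$ modulo $4$. Now Lemma \ref{break} gives a contradiction.

{\it Case 2.} All edges at $u$ and $v$ are cut-edges.

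Let $ux$ be the first edge of a path from $u$ to $v$, so that $x\ne v$. One component of $D-ux$ contains $u$, and the other contains $x$ and $v$. Neither is $2$-connected, so by $(*)$ one of them is a $K_2$. Its edge $e$ is a pendant edge of $D$ and is incident with $u$ or $v$. The bad graph $D-e$ consists of an isolated vertex and a component with the cut-edge $ux$. This component must be $K_2$. Hence $D$ has three vertices, and it is the path $uxv$. \qed

We can now treat $4$-colorable graphs. The exchanges below extend those used by Bensmail and Przyby{\l}o \cite{BP} to remove isolated edges from a decomposition.

\begin{theorem}\label{four}
Every connected $4$-colorable graph $G$ other than $K_2$ and $K_3$ can be decomposed into two good bipartite subgraphs.
\end{theorem}

\pf We may assume that $G$ has at least three vertices. Call a decomposition $(A,B)$ of $G$ into two bipartite subgraphs \emph{feasible} if

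$i)$ $A$ is good and has at least one edge;

$ii)$ every bad component of $B$ is an induced subgraph of $G$.

{\it Claim.} {\it A feasible decomposition exists.}

A proper coloring by $\mathbb Z_2^2$ gives a decomposition $(A,B)$ into bipartite subgraphs, where $A$ consists of the edges whose ends differ in the first coordinate. While $A$ is disconnected, move into $A$ an edge that joins two of its components. Then move into $A$ all edges that join its two sides. Now every component of $B$ lies within one side of $A$, and so it is induced.

If $A$ is good, the decomposition is feasible. Otherwise, by $(*)$ and Lemma \ref{break}, $A-e$ is good for some edge $e$. Move $e$ to $B$. It joins two different components of $B$, so $B$ stays bipartite, and the new component is either good or a $K_2$. This proves the claim.

Choose a feasible decomposition in which $B$ has the fewest bad components, and suppose that $Q$ is one of them. By $ii)$, no edge of $A$ has both ends in $Q$. So $V(Q)\ne V(G)$ by $i)$, and since $G$ is connected, some vertex $u$ of $Q$ is incident with an edge of $A$. Choose an edge $uv$ of $Q$ such that $Q-uv$ is good. This is trivial if $Q=K_2$, and is possible by $(*)$ and Lemma \ref{break} otherwise. Let $D$ be the component of $A$ containing $u$. It is good and has an edge, so it has at least three vertices. In each of the following cases we find a feasible decomposition with fewer bad components.

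{\it Case 1.} $v\notin V(D)$.

Move $uv$ to $A$. It becomes a cut-edge of a component with at least four vertices, so $A$ stays bipartite and good. In $B$, the component $Q$ is replaced by the good graph $Q-uv$.

{\it Case 2.} $v\in V(D)$, and $D$ is not a path of length two from $u$ to $v$.

The vertices $u$ and $v$ are nonadjacent in $D$. By Lemma \ref{remove}, $D-e$ is good for some edge $e$ at $u$ or $v$. Move $e$ to $B$. Then $A$ stays good and nonempty. The edge $e$ joins $Q$ to another component of $B$. The resulting component is bipartite and has a cut-edge and at least three vertices, so it is good.

{\it Case 3.} $D$ is a path $uxv$.

Let $Q'$ be the component of $B$ containing $x$; then $Q'\ne Q$. Move $uv$ to $A$ and $ux$ to $B$. In $A$, the component $D$ is replaced by the good path $xvu$. In $B$, the edge $ux$ is a cut-edge, so $B$ stays bipartite. If $Q\ne K_2$, then $Q-uv$ is connected, and together with $ux$ and $Q'$ it forms a good component. If $Q=K_2$, then $Q'$ has an edge, since otherwise $G$ would be the triangle $uvx$. In that case $Q$ and $Q'$ are replaced by the isolated vertex $v$ and the good component $Q'+ux$.

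All three cases contradict the choice of $(A,B)$. Hence $B$ is good. \qed

By the Four Color Theorem, Theorem \ref{four} has the following consequence.

\begin{coro}
Conjecture \ref{standard} holds for planar graphs.
\end{coro}

We now combine Theorems \ref{goodbip} and \ref{four} to obtain our main result.

\begin{theorem}\label{main}
Every connected graph $G$ other than $K_2$ and $K_3$ can be decomposed into three subgraphs, each of which has a vertex-coloring $2$-edge-weighting. Two of the three can be chosen bipartite.
\end{theorem}

\pf Let $T$ be the edge set of a spanning tree of $G$. By Theorem \ref{goodbip}, $G-T$ decomposes into a good subgraph $G_1$ and a bipartite subgraph $Z$. The graph $T\cup Z$ is connected, and it is $4$-colorable because it is the union of two bipartite graphs. It spans $G$, so it is neither $K_2$ nor $K_3$. By Theorem \ref{four}, it decomposes into good bipartite subgraphs $G_2$ and $G_3$. Then $G_1,G_2,G_3$ form the required decomposition. \qed

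Two subgraphs are enough if a matching may be left uncovered.

\begin{coro}\label{matching}
Every graph $G$ has a matching $M$ such that $G-M$ can be decomposed into two good subgraphs.
\end{coro}

\pf Decompose $G$ into a good subgraph and a bipartite subgraph $Z$ by Theorem \ref{goodbip}. By $(*)$ and Lemma \ref{break}, each bad component of $Z$ becomes good after one of its edges is deleted. These edges lie in different components of $Z$, so they form a matching. \qed

\section{Conclusions}

We have shown that three subgraphs with vertex-coloring $2$-edge-weightings suffice to decompose any connected graph other than $K_2$ and $K_3$, and that two suffice if the graph is $4$-colorable. We have also proved the Weak $(2,2)$-Conjecture. Since $C_6$ is bad, the optimal general bound is either two or three.

The Standard $(2,2)$-Conjecture remains open for graphs of chromatic number at least five. It would follow if the bipartite subgraph in Theorem \ref{goodbip} could be chosen good for every connected graph other than $K_2$ and $K_3$. We do not know whether this is always possible.

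\end{document}
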